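\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bigO}{\mathcal O}

\title{The dud canard by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kristiansen proved that, for analytic slow-fast systems in $\R^3$ near a folded saddle-node of type II, the cycles born in the singular Hopf bifurcation continue to canard cycles of size $\bigO(1)$. We give a short proof of this theorem, which also removes the assumption of analyticity. Every cycle of the family is written as a perturbation of a closed orbit of one integrable planar system. The linearized problem is solved by a quadrature, with a weighted bound that does not depend on the size of the orbit. One application of the contraction principle then gives the Hopf cycles, the canard cycles and all cycles in between.
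\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study slow-fast systems
\begin{equation*}
 \dot u=\epsilon U(u,v,\epsilon),\qquad \dot v=V(u,v,\epsilon),\qquad 0<\epsilon\ll1,
\end{equation*}
with $u\in\R^2$ and $v\in\R$. Setting $\epsilon=0$ gives the layer problem, whose equilibria form the critical manifold $S$. On the slow time scale $\epsilon t$, the limit is instead the reduced problem, which is a flow on $S$. Where $S$ is normally hyperbolic, the theorems of Tikhonov \cite{Ti} and Fenichel \cite{Fe} describe the dynamics in terms of these two limits. They do not apply at a fold of $S$. There one can find canards, that is, orbits which pass from an attracting sheet of $S$ to a repelling one.

In the plane, canard cycles were discovered in \cite{BCDD}. They were then studied by asymptotic methods in \cite{Ec,BE} and by blowup in \cite{DR,KS}. They grow out of a Hopf bifurcation, and those of size $\bigO(1)$ occur in an exponentially short parameter interval. In $\R^3$, canards pass through folded singularities \cite{Be,SW}. When an equilibrium crosses a folded singularity, one has a folded saddle-node of type II \cite{KW}. It comes with a singular Hopf bifurcation \cite{Br,Gu,GLM} and is important for mixed-mode oscillations \cite{De}.

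Kristiansen \cite{Kr} showed that the Hopf cycles in this situation belong to a family which reaches size $\bigO(1)$ along the strong canard. The growth is in general not explosive, and he named the phenomenon the \emph{dud canard}. His proof assumes that the vector field is analytic, and he left the smooth case open. The purpose of this paper is to give a simpler proof, which covers the smooth case as well.

\subsection{Setting}
As in \cite{KW,Kr}, we work near $(x,y,z,\epsilon,\mu)=\mathbf 0$ with the normal form
\begin{equation}\label{eq:fast}
\begin{aligned}
 \dot x&=\epsilon\bigl(y-(1+\mu)z+F(x,y,z,\epsilon,\mu)\bigr),\\
 \dot y&=\epsilon\bigl(\tfrac12\mu+G(x,y,z,\epsilon,\mu)\bigr),\\
 \dot z&=x+z^2+zH(x,y,z,\epsilon,\mu).
\end{aligned}
\end{equation}
The functions $F,G,H$ are $C^\infty$, with
\[
 F=\bigO\bigl(x,\epsilon,(|y|+|z|)^2\bigr),\qquad G=\bigO(x,y,z,\epsilon),\qquad H=\bigO(xz,xy,z^2,\epsilon).
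\]
The nondegeneracy condition for the folded saddle-node is
\begin{equation}\label{eq:lambda}
 \lambda:=\partial_yG(\mathbf 0)+\partial_zG(\mathbf 0)\ne0.
\end{equation}

Near the origin, $S$ is a graph $x=m(y,z,\mu)=-z^2(1+\bigO(z))$. Its sheet $S_a=S\cap\{z<0\}$ is attracting and its sheet $S_r=S\cap\{z>0\}$ is repelling. Multiplying the reduced vector field by $m_z$ gives the desingularized system
\begin{equation}\label{eq:red}
 y'=m_z\bigl(\tfrac12\mu+G\bigr),\qquad z'=y-(1+\mu)z+F-m_y\bigl(\tfrac12\mu+G\bigr),
\end{equation}
where $F$ and $G$ are evaluated at $x=m$, $\epsilon=0$. The multiplication preserves the direction of time on $S_a$ and reverses it on $S_r$. The origin is an equilibrium of \eqref{eq:red} with eigenvalues $-1$ and $-\mu$. Its strong stable manifold, regarded as a curve in $S$, is the strong singular canard $\gamma_0(\mu)$.

\subsection{Main result}
The singular cycles are those of \cite[Lemma 1.2]{Kr}.

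\begin{lemma}\label{lem:sing}
There is a smooth function $\overline\mu_0$, with $\overline\mu_0(0)=0$, such that for small $h>0$ and small $|\mu|$ the two points of $\gamma_0(\mu)\cap\{x=-h^2\}$ are joined by a layer orbit if and only if $\mu=\overline\mu_0(h)$.
\end{lemma}
\begin{proof}
See Section \ref{sec:sing}.
\end{proof}

The singular canard cycle $\Gamma_{0,h}$ is the union of this layer orbit and the arc $\gamma_0(\overline\mu_0(h))\cap\{x\ge-h^2\}$. The following is \cite[Theorem 1.3]{Kr} without the hypothesis of analyticity.

\begin{thm}\label{thm:main}
Let $F,G,H$ be $C^\infty$ and assume \eqref{eq:lambda}. Then there are $\epsilon_0,h_1>0$, a smooth function $\mu_H$ with $\mu_H(0)=0$, and a continuous function $\overline\mu:[0,\epsilon_0]\times[0,h_1]\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] For $\epsilon\in(0,\epsilon_0]$ and $h\in(0,h_1]$, the system \eqref{eq:fast} with $\mu=\overline\mu(\epsilon,h)$ has a periodic orbit $\Gamma_{\epsilon,h}$, which depends continuously on $(\epsilon,h)$. For fixed $\epsilon$ these orbits are distinct, and they shrink to an equilibrium as $h\to0$.
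\item[(ii)] We have $\overline\mu(\epsilon,0)=\mu_H(\sqrt\epsilon)$. For $\epsilon>0$, the equilibrium in \textup{(i)} undergoes a Hopf bifurcation at this parameter value: a pair of nonreal eigenvalues crosses the imaginary axis with nonzero speed, and the third eigenvalue is nonzero.
\item[(iii)] We have $\overline\mu(0,h)=\overline\mu_0(h)$. As $\epsilon\to0$, $\Gamma_{\epsilon,h}\to\Gamma_{0,h}$ in the Hausdorff distance, uniformly for $h$ in compact subsets of $(0,h_1]$.
\end{enumerate}
\end{thm}

The proof in \cite{Kr} builds the family in two pieces. The small cycles come from Melnikov theory in the scaling chart of a blowup. To reach the Hopf point, this step needs an invariant curve that is not normally hyperbolic, and analyticity is used to construct it. The larger cycles are found in a second chart, by means of center manifolds, smooth normal forms, a Shilnikov problem and the transversality of the slow manifolds along the strong canard. The two pieces are then glued.

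We stay in the scaling chart and show that the perturbation argument there is valid for all cycles up to amplitude $h_1/\sqrt\epsilon$. None of the other constructions is then needed. The main point is Lemma \ref{lem:lin}: if the perturbation of a cycle is measured by the \emph{relative} change of $\dot x^2$, then the linearized problem has a solution operator that is bounded independently of the cycle. Besides the contraction principle and the implicit function theorem, we use the stable manifold theorem for a planar saddle, and Tikhonov's theorem away from the fold. These last two serve only to identify the limit $\epsilon\to0$.

Several ingredients are classical. The scaling, the integrable limit and its first integral are standard in canard theory \cite{Ec,BE,KS,KW}. So is the idea of taking $x$ as the independent variable and fixing parameters by an exponentially weighted integral condition. Our two solvability conditions are Melnikov integrals of the kind used in \cite{KS,Kr}. Dividing by the amplitude is the usual way to include a Hopf point, see \cite{CR}. The rescaling in \eqref{eq:ABD} has the weights of the blowup in \cite{SW}, although we use it only to estimate Taylor remainders. Lemma \ref{lem:sing} is proved by the same matching as in \cite{Kr}. Our contribution is the uniform linear estimate, together with the choice of unknowns that turns it into a contraction.

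\subsection{Overview}
Section \ref{sec:int} treats the integrable limit and the linear problem. Section \ref{sec:exist} constructs the periodic orbits. Section \ref{sec:complete} identifies the two ends of the family and so completes the proof. Section \ref{sec:disc} contains some closing remarks. Throughout, $C$ denotes constants that depend only on $F$, $G$ and $H$.

\section{Analysis of the scaled system}\label{sec:int}

\subsection{Coordinates}
We replace $z$ by
\[
 w=(1+\mu)z-y-F(x,y,z,\epsilon,\mu),
\]
so that $\dot x=-\epsilon w$. This is a smooth change of coordinates near the origin. We write $\bigO_n$ for a smooth function $\varphi$ with $\varphi(\varrho^2x,\varrho y,\varrho w,\varrho^2\epsilon,\mu)=\bigO(\varrho^n)$ as $\varrho\to0$. By Taylor's formula, the quotient of this expression by $\varrho^n$ extends smoothly to $\varrho=0$.

By our hypotheses, $F$ and $H$ are $\bigO_2$, while $G$, $F_y$ and $F_z$ are $\bigO_1$. Also $z=(y+w)/(1+\mu)+\bigO_2$. Hence
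\begin{align*}
 \dot w&=(1+\mu-F_z)(x+z^2+zH)-\epsilon(1+F_y)(\tfrac12\mu+G)+\epsilon F_xw\\
 &=(1+\mu)x+\frac{(y+w)^2}{1+\mu}-\tfrac12\epsilon\mu+\bigO_3\\
 &=x+(y+w)^2+\mu\bigO_2+\bigO_3.
\end{align*}
Put $r=\sqrt\epsilon$, $(x,y,w)=(r^2x_2,ry_2,rw_2)$ and $t_2=rt$. Then \eqref{eq:fast} becomes
\begin{equation}\label{eq:scaled}
 \frac{dx_2}{dt_2}=-w_2,\qquad \frac{dy_2}{dt_2}=\tfrac12\mu+G_2,\qquad \frac{dw_2}{dt_2}=x_2+(y_2+w_2)^2+R_2,
\end{equation}
where $G_2$ is $G$ in the new variables and $R_2=r^{-2}(\mu\bigO_2+\bigO_3)$. We suppress the arguments $r,\mu$ of $G_2$ and $R_2$. Taking $\varrho=r\rho$ above, we obtain for every $\rho\ge1$
\begin{equation}\label{eq:ABD}
 R_2=\rho^2(\mu A+r\rho B),\qquad G_2=r\rho D,
\end{equation}
where $A,B,D$ are fixed smooth functions of
\[
 \bigl(x_2/\rho^2,\ y_2/\rho,\ w_2/\rho,\ 1/\rho^2,\ \mu,\ r\rho\bigr).
\]
They are defined when the first three arguments lie in $[-2,2]$, the fourth lies in $[0,1]$, and the last two are small.

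\subsection{The unperturbed cycles}
For $r=\mu=y_2=0$, the system \eqref{eq:scaled} reduces to the planar system with right hand side $(-w_2,x_2+w_2^2)$. Consider its orbit through $(\kappa,0)$, where $0\le\kappa<\frac12$. We write it as $(x_2,w_2)=\kappa(X,Z)$, where
\begin{equation}\label{eq:XZ}
 X'=-Z,\qquad Z'=X+\kappa Z^2,\qquad X(0)=1,\quad Z(0)=0.
\end{equation}
Here the prime is the derivative with respect to a time $\theta$. Note that \eqref{eq:XZ} makes sense for $\kappa=0$. We put
\[
 E(\xi)=e^{2\kappa\xi},\qquad \rho(\theta)=\sqrt{1+|X(\theta)|}.
\]

\begin{lemma}\label{lem:cycles}
The solution of \eqref{eq:XZ} is periodic, with $X$ even and $Z$ odd. If $T$ is its period, then $X$ decreases on $[0,T/2]$ from $1$ to a value $-\ell\le-1$, and $Z>0$ on $(0,T/2)$. The numbers $T$ and $\ell$ are continuous in $\kappa$, and $\kappa\mapsto\kappa\ell$ is an increasing homeomorphism of $[0,\frac12)$ onto $[0,\infty)$. We have $Z^2=Q(X)$, where
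\begin{equation}\label{eq:Q}
 E(X)Q(X)=\int_X^12\xi E(\xi)\,d\xi=-\int_{-\ell}^X2\xi E(\xi)\,d\xi\ \ge\ 1-X^2 .
\end{equation}
Finally, with $C$ independent of $\kappa$,
\begin{equation}\label{eq:bounds}
 Z^2\le2\rho^2,\qquad \rho^2\le3+2\kappa\ell,\qquad |\theta|\le C\rho(\theta)\quad\text{for }|\theta|\le T/2.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:XZ} we get $(E(X)Z^2)'=2E(X)XZ$. So $Z^2=Q(X)$, with $Q$ defined by the first integral in \eqref{eq:Q}. The inequality in \eqref{eq:Q} holds because $\xi E(\xi)\ge\xi$. We have $Q(1)=0$ and $Q_X=-2X-2\kappa Q$, and two further differentiations give
\[
 Q_{XX}=-2(1-2\kappa)e^{2\kappa(1-X)}\le-2(1-2\kappa)\qquad\text{for }X\le1.
\]
Thus $Q$ is strictly concave, and
\begin{equation}\label{eq:Qup}
 Q(X)\le2(1-X)-(1-2\kappa)(1-X)^2\qquad\text{for }X\le1.
\end{equation}
So $Q$ has exactly one more zero $-\ell$. This zero is simple, and $\ell\ge1$ by the inequality in \eqref{eq:Q}. This gives the second integral in \eqref{eq:Q}, the description of the orbit, and the continuity of $\ell$ and $T$.

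With $k=\kappa\ell$, the equation $Q(-\ell)=0$ gives
\[
 (1+2k)e^{-2k}=(1-2\kappa)e^{2\kappa}.
\]
Both sides decrease strictly from $1$ to $0$, for $k\in[0,\infty)$ and $\kappa\in[0,\frac12)$ respectively. Hence $\kappa\mapsto k$ is an increasing homeomorphism.

The first bound in \eqref{eq:bounds} follows from \eqref{eq:Qup}. At $X=-\ell$, \eqref{eq:Qup} gives $(1-2\kappa)(1+\ell)\le2$. So $1+\ell\le3+2\kappa\ell$, which proves the second bound. For the third we use $|\theta|=\int_X^1Q^{-1/2}d\xi$. On $[0,1]$ we have $Q(\xi)\ge(1-\xi^2)/e$, so this interval contributes at most a constant. On $[-\ell,0]$, since $2\kappa<1$,
\[
 Q(\xi)=\int_{-\ell}^\xi2|\zeta|e^{-2\kappa(\xi-\zeta)}d\zeta\ \ge\ \frac2e\,|\xi|\min(1,\xi+\ell).
\]
Therefore, for $X<0$,
\[
 \int_X^0Q^{-1/2}d\xi\le C\int_X^0\Bigl(\frac1{\sqrt{|\xi|}}+\frac1{\sqrt{|\xi|(\xi+\ell)}}\Bigr)d\xi\le C\bigl(2\sqrt{|X|}+\pi\bigr).\qedhere
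\]
\end{proof}

\subsection{The linear problem}

\begin{lemma}\label{lem:lin}
Let $N$ be continuous and $T$-periodic. Then there are numbers $\alpha,\eta$ and a continuous $T$-periodic function $q$ such that, wherever $Z\neq0$, $q$ is $C^1$ and
\begin{equation}\label{eq:lin}
 \tfrac12Zq'+Xq=\alpha+2\eta Z+N.
\end{equation}
They depend linearly on $N$, and with $C$ independent of $\kappa$,
\[
 |\alpha|+|\eta|+\sup|q|\le C\sup\bigl(|N|/\rho^2\bigr).
\]
If $N$ is jointly continuous in $\theta$, $\kappa$ and further parameters, then so are $\alpha$, $\eta$ and $q$.
\end{lemma}

\begin{proof}
We may assume $|N|\le\rho^2$. Let $M$ be the right hand side of \eqref{eq:lin}. Where $Z\ne0$, the equation is equivalent to
\[
 \bigl(E(X)Z^2q\bigr)'=2E(X)ZM.
\]
On each of the half cycles $\pm\theta\in[0,T/2]$ we use $X\in[-\ell,1]$ as the variable, and we mark the resulting functions by a subscript $\pm$. Thus $M_\pm=\alpha\pm2\eta\sqrt Q+N_\pm$.

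Choose $\alpha$ and $\eta$ so that $\int_{-\ell}^1M_\pm E\,d\xi=0$ for both signs. That is,
\[
 \alpha=-\frac{\int_{-\ell}^1(N_++N_-)E\,d\xi}{2\int_{-\ell}^1E\,d\xi},\qquad
 \eta=-\frac{\int_{-\ell}^1(N_+-N_-)E\,d\xi}{4\int_{-\ell}^1\sqrt Q\,E\,d\xi}.
\]
By \eqref{eq:Q}, $\int_{-\ell}^0|\xi|E\,d\xi=\int_0^1\xi E\,d\xi\le e/2$. It follows that
\begin{equation}\label{eq:mass}
 \int_{-\ell}^1(1+|\xi|)E\,d\xi\le\int_{-1}^12E\,d\xi+\int_{-\ell}^{-1}2|\xi|E\,d\xi\le5e.
\end{equation}
On $[0,1]$ we have $E\ge1$ and $\sqrt QE\ge\sqrt{1-\xi^2}$, so the two denominators are at least $2$ and $\pi$. Hence $|\alpha|+|\eta|\le C$, and \eqref{eq:bounds} gives $|M_\pm(\xi)|\le C(1+|\xi|)$.

By \eqref{eq:Q} and the choice of $\alpha$ and $\eta$, the equation is solved by
\begin{equation}\label{eq:q}
 q_\pm(X)=\frac{\int_X^1M_\pm E\,d\xi}{\int_X^1\xi E\,d\xi}=\frac{\int_{-\ell}^XM_\pm E\,d\xi}{\int_{-\ell}^X\xi E\,d\xi},\qquad -\ell<X<1.
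\end{equation}
For $X\ge\frac12$, the first quotient is a weighted average of $M_\pm(\xi)/\xi$ over $[X,1]$, with the positive weight $\xi E$. For $X\le-\frac12$, the second quotient is an average of the same function over $[-\ell,X]$, with the weight $|\xi|E$. In both cases $|q_\pm|\le C$. For $|X|\le\frac12$, the first denominator is at least $\frac38$ by \eqref{eq:Q}, and the numerator is bounded by \eqref{eq:mass}. This proves the estimate.

The same averages show that $q$ tends to $M/X$ from both sides at the turning points $\theta=0$ and $\theta=T/2$. So $q$ extends continuously to these points. The averages also give joint continuity in the parameters there. Elsewhere, joint continuity is clear from the formulas.
\end{proof}

\section{Existence of periodic orbits}\label{sec:exist}

Let $\epsilon>0$ and $h\ge0$. By Lemma \ref{lem:cycles}, the equation
\[
 \kappa\ell=h^2/\epsilon
\]
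determines $\kappa\in[0,\frac12)$ as a continuous function of $(\epsilon,h)$, and $\kappa=0$ exactly when $h=0$. By \eqref{eq:bounds},
\begin{equation}\label{eq:delta}
 r\le r\rho(\theta)\le\delta:=\sqrt{3\epsilon+2h^2}.
\end{equation}
The only small quantity we need is $\delta$. The ratio $h^2/\epsilon$ is arbitrary.

\subsection{The equations for a cycle}
We look for a solution of \eqref{eq:scaled} of the form
\begin{equation}\label{eq:ansatz}
 (x_2,y_2,w_2)=c+\kappa V(\theta),\qquad \frac{d\theta}{dt_2}=J(\theta),
\end{equation}
where
\[
 c=(s,\eta,0),\qquad V=(X,Y,W),\qquad J=\sqrt{1+q},\qquad W=JZ.
\]
The unknowns are the $T$-periodic functions $q,Y$ and the numbers $s,\eta,\mu$. The first equation of \eqref{eq:scaled} holds automatically, since $JX'=-W$. Put
\[
 G_1=\int_0^1\nabla G_2(c+\tau\kappa V)\cdot V\,d\tau,\qquad R_1=\int_0^1\nabla R_2(c+\tau\kappa V)\cdot V\,d\tau,
\]
where $\nabla$ is the gradient in $(x_2,y_2,w_2)$. Then $G_2(c+\kappa V)=G_2(c)+\kappa G_1$, and likewise for $R_2$. The other two equations of \eqref{eq:scaled} therefore hold if there are constants $\alpha,\beta$ with
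\begin{gather}
 \tfrac12\mu+G_2(c)=\kappa\beta,\qquad s+\eta^2+R_2(c)=\kappa\alpha,\label{eq:const}\\
 JY'=\beta+G_1,\label{eq:Y}\\
 JW'=\alpha+X+2\eta(Y+W)+\kappa(Y+W)^2+R_1.\label{eq:W}
\end{gather}
By \eqref{eq:XZ},
\[
 JW'=(1+q)(X+\kappa Z^2)+\tfrac12Zq'=X+\kappa W^2+Xq+\tfrac12Zq'.
\]
So, where $Z\ne0$, equation \eqref{eq:W} is exactly \eqref{eq:lin} with
\begin{equation}\label{eq:N}
 N=2\eta(W-Z)+Y(2\eta+\kappa Y+2\kappa W)+R_1.
\end{equation}
It suffices to solve \eqref{eq:W} where $Z\ne0$. Indeed, $W$, $J$ and the right hand side of \eqref{eq:W} are continuous, so $W$ is then $C^1$ and satisfies \eqref{eq:W} at the two turning points as well.

\subsection{The contraction}
For small $\sigma>0$, let $\mathcal B$ be the set of all $U=(q,Y,s,\eta,\mu)$, with $q$ and $Y$ continuous and $T$-periodic, such that
\[
 \|U\|:=\max\Bigl\{\frac{\sup|q|}{\sigma},\ \frac{\sup(|Y|/\rho)}{\sigma^2},\ \frac{|s|}{\sigma},\ \frac{|\eta|}{\sigma},\ \frac{|\mu|}{\sigma^2}\Bigr\}\le1.
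\]
This is the closed unit ball of a Banach space.

\begin{proposition}\label{prop:fix}
Let $\sigma>0$ be sufficiently small. For all $\epsilon>0$ and $h\ge0$ with $\delta\le\sigma^3$, the equations \eqref{eq:const}--\eqref{eq:W} have a solution $U\in\mathcal B$, for suitable $\alpha$ and $\beta$. It depends continuously on $(\epsilon,h)$ and satisfies $|\mu|\le C\delta$.
\end{proposition}

\begin{proof}
Given $U\in\mathcal B$, we define $\Phi(U)=(q^*,Y^*,s^*,\eta^*,\mu^*)$ as follows. Let $(\alpha,\eta^*,q^*)$ be given by Lemma \ref{lem:lin}, applied to the function \eqref{eq:N}. Then put
\begin{gather*}
 \beta=-\frac{\int_0^TG_1J^{-1}d\theta}{\int_0^TJ^{-1}d\theta},\qquad Y^*(\theta)=\int_0^\theta\frac{\beta+G_1}{J}\,d\theta,\\
 s^*=\kappa\alpha-\eta^2-R_2(c),\qquad \mu^*=2\kappa\beta-2G_2(c).
\end{gather*}
The choice of $\beta$ makes $Y^*$ periodic. A fixed point of $\Phi$ solves \eqref{eq:const}--\eqref{eq:W}.

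We estimate sizes and Lipschitz constants together. For a quantity $a$ that depends on $U$, and possibly on $\theta$, we write $a\preceq\omega$ if
\[
 |a(U)|\le C\omega\quad\text{and}\quad|a(U)-a(\widetilde U)|\le C\omega\|U-\widetilde U\|\qquad\text{for all }U,\widetilde U\in\mathcal B
\]
and all $\theta$. Here $C$ must be independent of $\sigma$, $\epsilon$ and $h$. Such estimates can be added and multiplied. Moreover, a smooth function of quantities that are $\preceq1$, and that range over a fixed compact box in its domain, is again $\preceq1$. The definition of the norm and \eqref{eq:bounds} give
\[
 q,s,\eta\preceq\sigma,\qquad \mu\preceq\sigma^2,\qquad Y\preceq\sigma^2\rho,\qquad W\preceq\rho,\qquad W-Z\preceq\sigma\rho.
\]

For each $\theta$, apply \eqref{eq:ABD} with $\rho=\rho(\theta)$. After division by $(\rho^2,\rho,\rho)$, the components of $V$ and of $c+\tau\kappa V$ are $\preceq1$, and the latter lie in $[-2,2]$. So $A$, $B$, $D$ and their first derivatives are $\preceq1$ at these points. The chain rule and \eqref{eq:delta} now give
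\[
 R_1\preceq(\sigma^2+\delta)\rho^2\le2\sigma^2\rho^2,\qquad G_1\preceq\delta.
\]
In the same way, \eqref{eq:ABD} with $\rho=1$ gives $R_2(c)\preceq\sigma^2$ and $G_2(c)\preceq\delta$.

Every term of \eqref{eq:N} is therefore $\preceq\sigma^2\rho^2$. By Lemma \ref{lem:lin} and linearity,
\[
 \alpha,\ \eta^*,\ q^*\preceq\sigma^2,\qquad\text{and hence}\qquad s^*\preceq\sigma^2.
\]
Next, $\beta\preceq\delta$, since its numerator and denominator, divided by $T$, are $\preceq\delta$ and $\preceq1$, and the latter is at least $\frac12$. Using $|\theta|\le C\rho$ on $[-T/2,T/2]$, we get
\[
 Y^*\preceq\delta\rho\le\sigma^3\rho,\qquad \mu^*\preceq\delta\le\sigma^3.
\]
Each component of $\Phi(U)$ has thus gained a factor $\sigma$ over its weight in the norm:
\[
 \|\Phi(U)\|\le C\sigma,\qquad\|\Phi(U)-\Phi(\widetilde U)\|\le C\sigma\|U-\widetilde U\|.
\]
For $C\sigma\le\frac12$, the map $\Phi$ has a unique fixed point in $\mathcal B$, and $|\mu|=|\mu^*|\le C\delta$.

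For the continuity, regard $q$ and $Y/\rho$ as functions of $\theta/T\in\R/\mathbb Z$. Then $\mathcal B$ and its norm do not depend on $(\epsilon,h)$. For fixed $U$, the point $\Phi(U)$ is continuous in $(\epsilon,h)$ by Lemmas \ref{lem:cycles} and \ref{lem:lin}. Since the contraction is uniform, the fixed point is continuous too.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:complete}

We fix a small $\sigma$, and then $\epsilon_0,h_1>0$ with $3\epsilon_0+2h_1^2\le\sigma^6$. These constants will be decreased finitely many times below. For $\epsilon>0$, let $\overline\mu(\epsilon,h)$ be the value of $\mu$ in Proposition \ref{prop:fix}, and let $\Gamma_{\epsilon,h}$ be the curve \eqref{eq:ansatz} in the variables $(x,y,z)$.

For $h>0$ this curve is a periodic orbit. Along it, $x=\epsilon(s+\kappa X)$ is monotone between the two turning points, and
\begin{equation}\label{eq:xrange}
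 \min x=-h^2+\epsilon s,\qquad \max x=\epsilon(s+\kappa).
\end{equation}
The width $h^2+\epsilon\kappa$ is strictly increasing in $h$, so the orbits are distinct. As $h\to0$ they shrink to the point $c$ for $\kappa=0$, which is an equilibrium by \eqref{eq:const}. This proves (i).

We also record a bound for later use. We have $(\kappa r\rho)^2=\kappa^2\epsilon+\kappa|x-\epsilon s|\le\epsilon+|x|$. Since $U\in\mathcal B$, it follows that
\begin{equation}\label{eq:cone}
 |y|\le2\sigma\sqrt{\epsilon+|x|},\qquad |w|\le2\sqrt{\epsilon+|x|}\qquad\text{on }\Gamma_{\epsilon,h}.
\end{equation}

\subsection{The Hopf bifurcation}
Let $h=0$, so that $\kappa=0$. Then \eqref{eq:Y}, \eqref{eq:W} and $JX'=-W$ say that
\[
 \frac{dV}{dt_2}=LV+(0,\beta,\alpha),
\]
where $L$ is the Jacobian matrix of \eqref{eq:scaled} at the equilibrium $c$. So $dV/dt_2$ is a nonconstant periodic solution of the linearized system. Hence $L$ has a pair of nonzero imaginary eigenvalues.

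It remains to check the crossing; this calculation is standard, cf.\ \cite{KW}. Put $\mu=r\nu$. By Proposition \ref{prop:fix}, our equilibrium lies in a region $|x_2|\le1$, $|y_2|\le\frac12$, $|\nu|\le C$, where we take $C>|\lambda|+1$. On bounded sets,
\[
 R_2=\bigO(r),\qquad \tfrac12\mu+G_2=r\bigl(\tfrac12\nu+\lambda y_2+\partial_zG(\mathbf 0)w_2+\bigO(r)\bigr).
\]
Here and in the rest of this subsection, $\bigO(r)$ means $r$ times a smooth function. For small $r>0$, the equilibria in the region therefore form one curve
\[
 w_2=0,\qquad x_2=-y_2^2+\bigO(r),\qquad \nu=-2\lambda y_2+\bigO(r).
\]
Along this curve, the Jacobian matrix at $r=0$ has the simple eigenvalues $0$ and $y_2\pm i\sqrt{1-y_2^2}$. For small $r$ it thus has a nonreal pair with real part $y_2+\bigO(r)$. Its determinant is $r(\lambda+\bigO(r))$, so the third eigenvalue is nonzero for $r>0$.

The real part vanishes at exactly one point of the curve, and this point is smooth in $r$. Let $\mu_H(r)$ be the value of $r\nu$ there, so that $\mu_H(0)=0$. By \eqref{eq:lambda}, $\nu$ is a regular parameter on the curve, and the derivative of the real part with respect to $\nu$ is $-1/(2\lambda)+\bigO(r)\ne0$. By the first paragraph, this point is our equilibrium. Hence $\overline\mu(\epsilon,0)=\mu_H(\sqrt\epsilon)$, and (ii) is proved.

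\subsection{Proof of Lemma \ref{lem:sing}}\label{sec:sing}
With $y=pz$, the system \eqref{eq:red} becomes the smooth system
\begin{equation}\label{eq:zp}
 z'=z\bigl(p-1-\mu+\bigO(z)\bigr),\qquad p'=(p-\mu)(1-p)+\bigO(z).
\end{equation}
The point $(z,p)=(0,\mu)$ is a saddle with eigenvalues $-1$ and $1-\mu$. Its stable manifold is a graph $p=\mu+\bigO(z)$, smooth in $(z,\mu)$, and this curve is $\gamma_0(\mu)$. The stable manifold theorem also gives a $\sigma_0>0$ such that, for $|\mu|\le\sigma_0$,
\begin{equation}\label{eq:stable}
 \text{every forward orbit of \eqref{eq:zp} that stays in }|z|,|p|\le\sigma_0\text{ lies on }\gamma_0(\mu).
\end{equation}

On $\gamma_0(\mu)$ we use the smooth coordinate $\zeta=\operatorname{sgn}(z)\sqrt{-m}=z+\bigO(z^2)$. Then $x=-\zeta^2$ and $y=\Lambda(\zeta,\mu)=\mu\zeta+\bigO(\zeta^2)$. Near the origin, $x+z^2+zH$ is strictly convex in $z$. So the points $\zeta=\pm h$ are joined by a layer orbit if and only if they have the same $y$-coordinate, that is,
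\[
 0=\frac{\Lambda(h,\mu)-\Lambda(-h,\mu)}{2h}=\mu+\bigO(h^2).
\]
The quotient is smooth up to $h=0$. The implicit function theorem gives the locally unique solution $\mu=\overline\mu_0(h)$. \qed

\medskip
The construction also shows that $\Gamma_{0,h}$ depends continuously on $h$.

\subsection{The singular limit}
We use Tikhonov's theorem in the following form. See \cite{Ti,Fe}, and \cite{LST} for a version that allows perturbations of the initial point and of the vector field.

\begin{thm}[Tikhonov]\label{thm:tik}
Let $(P_n,\epsilon_n,\mu_n)\to(P,0,\mu)$ with $\epsilon_n>0$. Suppose that the layer orbit of $P$ tends to a point $P_a\in S_a$, and that the reduced orbit of $P_a$ stays in $S_a$ during the slow time interval $[0,\tau]$, $\tau>0$. Then the orbit segment of \eqref{eq:fast} with parameters $(\epsilon_n,\mu_n)$, initial point $P_n$ and $0\le t\le\tau/\epsilon_n$ converges in the Hausdorff distance to the union of these two pieces. Its end point converges to the end point of the reduced piece. The same holds in backward time, with $S_r$ in place of $S_a$.
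\end{thm}

We may assume that $6\sigma\le\sigma_0$, and that $|\mu|\le\sigma^2$, $h\le h_1$ is within the range of Lemma \ref{lem:sing}. Let $(\epsilon_n,h_n)\to(0,h)$ with $\epsilon_n>0$ and $h\in(0,h_1]$. Put $\Gamma_n=\Gamma_{\epsilon_n,h_n}$ and $\mu_n=\overline\mu(\epsilon_n,h_n)$, and let $P_n$ be the point of $\Gamma_n$ where $x$ is smallest. After passing to a subsequence, $\mu_n\to\mu$ and $P_n\to P$. By \eqref{eq:xrange} and \eqref{eq:cone}, every limit of points of $\Gamma_n$ satisfies
\begin{equation}\label{eq:limcone}
 -h^2\le x\le0,\qquad |y|\le2\sigma\sqrt{|x|}.
\end{equation}

\emph{The limit of the parameter.} At $P$ we have $x=-h^2$ and $w=0$, and hence $|z|\le h/2$. On the fast fiber through $P$, the layer equation is $\dot z=z^2-h^2+\bigO(h^3)$ for $|z|\le2h$. So the layer orbit of $P$ runs from a point $P_r\in S_r$ to a point $P_a\in S_a$.

By Theorem \ref{thm:tik}, the reduced orbit of $P_a$ satisfies \eqref{eq:limcone} for as long as it stays in $S_a$. On $S$, these inequalities imply $|z|\le2h\le\sigma_0/2$ and $|p|\le3\sigma\le\sigma_0/2$. Since $z=0$ is invariant for \eqref{eq:zp}, the forward orbit of $P_a$ under \eqref{eq:zp} can therefore never leave the box in \eqref{eq:stable}. Hence $P_a\in\gamma_0(\mu)$. The backward reduced orbit of $P_r$ is a forward orbit of \eqref{eq:zp}, so the same argument gives $P_r\in\gamma_0(\mu)$. Lemma \ref{lem:sing} now shows that $\mu=\overline\mu_0(h)$, and $P$ lies on the fast segment of $\Gamma_{0,h}$.

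\emph{The limit of the orbit.} Fix $d\in(0,h^2)$. By Theorem \ref{thm:tik}, applied forward and backward from $P_n$, an arc of $\Gamma_n$ containing $P_n$ converges to $\Gamma_{0,h}\cap\{x\le-d\}$. At both of its end points, $x\to-d$. Since $x$ is monotone between the turning points of $\Gamma_n$, the rest of $\Gamma_n$ lies in $x\ge-2d$ for large $n$. By \eqref{eq:xrange} and \eqref{eq:cone}, it is then within $C\sqrt d$ of the origin. So is the rest of $\Gamma_{0,h}$. As $d$ is arbitrary, $\Gamma_n\to\Gamma_{0,h}$.

These limits do not depend on the subsequence. We have therefore shown that
\[
 \overline\mu(\epsilon,h')\to\overline\mu_0(h)\quad\text{and}\quad\Gamma_{\epsilon,h'}\to\Gamma_{0,h}\qquad\text{as }(\epsilon,h')\to(0,h),\quad h\in(0,h_1].
\]
Because $\Gamma_{0,h}$ is continuous in $h$, the convergence is uniform on compact subsets of $(0,h_1]$. Finally, define $\overline\mu(0,h)=\overline\mu_0(h)$. Then $\overline\mu$ is continuous at $(0,h)$ for $h>0$ by the above. It is continuous at $(0,0)$ because $|\overline\mu|\le C\delta$ and $\overline\mu_0(0)=0$. This proves (iii), and with it Theorem \ref{thm:main}. \qed

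\section{Discussion}\label{sec:disc}

Two difficulties shape the proof in \cite{Kr}, and it is worth seeing why they do not arise here.

The first is the loss of hyperbolicity at the Hopf point as $\epsilon\to0$. We never look for an invariant curve around which the cycles turn. The point $c$ is one of the unknowns, and the slow equation is closed by solving for $\mu$, whose coefficient is $\frac12$. The small eigenvalue $r(\lambda+\bigO(r))$ is never inverted. In fact \eqref{eq:lambda} is used only for the eigenvalue conditions in Theorem \ref{thm:main}(ii). The family of cycles and its singular limit exist without it.

The second is the exponential contraction and expansion along a large cycle. In \eqref{eq:q}, the same exponential appears in the numerator and in the denominator. Integrating from the appropriate turning point makes $q$ an average, and an average is bounded however long the cycle is.

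Like the theorem in \cite{Kr}, our result is local and concerns existence. It says nothing about the stability of the cycles or about their period doubling bifurcations. For those questions, the transition maps computed in \cite{Kr} contain information that our argument does not provide.

\end{document}
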